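\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cl}{\mathfrak{c}}
\newcommand{\dd}{\mathrm{d}_{\pm}}
\newcommand{\MA}{\mathbb{A}}
\newcommand{\MI}{\mathbb{I}}
\newcommand{\MF}{\mathbb{F}}
\newcommand{\MQ}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\irr}{\mathrm{Irr}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\Gal}{\mathcal{G}}
\newcommand{\bigperp}{\mathop{\mbox{\Large$\perp$}}}

\begin{document}
\title{The orthogonal character table of $\SL_n(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

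\begin{abstract}
For all $n$ and $q$ and every group between $\SL_n(q)$ and $\GL_n(q)$, the invariant quadratic or Hermitian form on an absolutely irreducible representation over an abelian number field is written as an orthogonal sum of trace forms indexed by tableaux. This determines the orthogonal character tables of these groups, including the Clifford invariants. The case $n=2$ answers the question left open by Braun and Nebe.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be an irreducible complex character of a finite group $H$ and let $K$ be the maximal real subfield of $\MQ(\chi)$. The irreducible $KH$-module belonging to $\chi$ carries invariant symmetric bilinear forms. The orthogonal character table of $H$ records their discriminants and Clifford invariants.

Braun and Nebe \cite{BN} computed this table for $\SL_2(q)$, apart from the dyadic ramification of the Clifford invariants in degree $q+1$ when $q$ is a power of $4$. Later work has concentrated on discriminants, see \cite{NP,BNP} and, for Hermitian forms, \cite{Nebe}. The discriminants of the orthogonal characters of even degree were found by Hoyer and Nebe \cite{HN} for $\SL_3(q)$ and $\mathrm{SU}_3(q)$, and by Hoyer \cite{Hoyer} for $\GL_n(q)$ with $q$ odd.

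Here we determine the forms themselves, for all $n\ge 2$, all prime powers $q$ and all groups $\SL_n(q)\le H\le \GL_n(q)$. Theorem \ref{main} gives an orthogonal decomposition of the invariant form over any abelian number field over which $\chi$ can be realized. Together with the general results on characters of Schur index greater than one, this yields every entry of the orthogonal character table of $H$. If $n$ is even, $q$ is odd and $H\neq\GL_n(q)$, the coefficients may involve a solution of one cyclic norm equation, namely the equation that decides whether the representation exists over the given field. In all other cases no such equation occurs.

In Section \ref{sl2} we evaluate the result for $\SL_2(q)$. This settles the question in \cite[Remark 6.5]{BN}. We also find the similarity classes for the orthogonal characters of non-trivial discriminant, for which \cite{BN} gives only the discriminant.

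The proof combines three known ideas. The first is the restriction to mirabolic subgroups, as in \cite{Zel}. The second is the seminormal form of Hecke algebras, which was applied to determinants in \cite{DJ,Hoyer}. The third is the use of Gelfand--Graev characters and a torus element in rationality questions \cite{Gow,Ohmori,Zel}. The main new step is Proposition \ref{angles}, which compares the lengths of degenerate Whittaker vectors by means of operators compatible with Galois descent.

\section{Invariants of quadratic and Hermitian spaces}\label{invar}

Let $L$ be an abelian number field with maximal real subfield $K$. Hermitian forms over $L$ refer to complex conjugation, so they are symmetric bilinear forms if $L=K$. We write $|x|^2=x\bar x$. Two forms are \emph{similar} if one is isometric to a $K^\times$-multiple of the other. The orthogonal sum of $m$ copies of $\varphi$ is $m\times\varphi$, and $a\varphi$ is the scaled form. For an abelian number field $E\supseteq L$ and $a=\bar a\in E^\times$ the \emph{trace form} $\Tr_{E/L}\langle a\rangle$ is the $L$-space $E$ with the form $(x,y)\mapsto \Tr_{E/L}(ax\bar y)$.

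For a symmetric bilinear form $\varphi$ over $K$ let $\dd(\varphi)$ be the signed discriminant and $\cl(\varphi)\in\mathrm{Br}(K)$ the Clifford invariant. In terms of quaternion symbols, $\cl(\langle a,-a\delta\rangle)=(a,\delta)$. If $\dim\varphi'$ is even, then (see \cite[Chapter 5]{Lam})
\begin{equation}\label{rules}
\begin{split}
\cl(a\varphi')&=\cl(\varphi')\,(a,\dd(\varphi')),\\
\cl(\varphi\perp\varphi')&=\cl(\varphi)\,\cl(\varphi')\,\bigl((-1)^{\dim\varphi}\dd(\varphi),\dd(\varphi')\bigr).
\end{split}
\end{equation}
In odd dimension $\cl(\varphi)$ is a similarity invariant. In even dimension this holds for $\dd(\varphi)$ and for
$$\cl_Z(\varphi):=\cl(\varphi)\otimes Z\in \mathrm{Br}(Z),\qquad Z=K\bigl(\sqrt{\dd(\varphi)}\bigr).$$
By Hasse's theorem these invariants classify the totally positive definite forms of a given dimension up to similarity.

\begin{Example}\label{An}
Let $\MI_m=m\times\langle1\rangle$. Then $\cl(\MI_m)$ is trivial for $m\equiv0,1,2,7\pmod 8$ and equals $(-1,-1)$ otherwise. The vectors of coordinate sum zero form a subspace $\MA_{m-1}$, and $\MA_{m-1}\perp\langle m\rangle\cong\MI_m$. If $q$ is a power of the prime $p$, then the decompositions of the rational group algebras of $(\MF_p,+)$ and $(\MF_q,+)$ show that
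$$\Tr_{\MQ(\zeta_p)/\MQ}\langle1\rangle\cong p\MA_{p-1},\qquad \tfrac{q-1}{p-1}\times p\MA_{p-1}\cong q\MA_{q-1}.$$
\end{Example}

\section{Methods}

\subsection{Orthogonal character tables}\label{tables}

Let $W$ be the irreducible $KH$-module belonging to $\chi$. The table of \cite[Definition 3.2]{BN} contains the discriminant if $\dim_KW$ is even. It contains the Clifford invariant if $\dim_KW$ is odd, or if the discriminant is trivial and the invariant form is unique up to scalars.

If the Schur index of $\chi$ is greater than one, then these entries are known for every finite group, see \cite{Turull93} and \cite[Remark 3.1]{BN}. Otherwise $W$ is an absolutely irreducible module over $L=\MQ(\chi)$. It has an invariant Hermitian form $h$, unique up to $K^\times$, and the invariant symmetric $K$-bilinear forms are the multiples of $\Tr_{L/K}\circ h$. So it suffices to find the similarity class of $h$.

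\subsection{The characters of $\GL_n(q)$}

Let $k=\MF_q$ with $q=p^f$, and let $G=\GL_n(k)$ with $n\ge2$. We embed $G_m=\GL_m(k)$ in the upper left corner of $G$. Unless stated otherwise, modules are taken over a cyclotomic field $\Omega$ containing the $|G|$-th roots of unity, and carry a totally positive definite invariant Hermitian form $\langle\ ,\ \rangle$.

Let $U\le G$ be the upper unitriangular group and let $\psi\ne1$ be a character of $(k,+)$. A subset $J\subseteq\{1,\dots,n-1\}$ defines a block upper triangular subgroup $M_JN_J$ with Levi factor $M_J$, where $j$ and $j+1$ lie in the same block if and only if $j\in J$. Let $e_J\in\Omega U$ be the idempotent of the character $\psi_J(u)=\psi(\sum_{j\in J}u_{j,j+1})$. A \emph{Whittaker vector} of an $M_J$-module is a vector on which $U\cap M_J$ acts by $\psi_J$.

A \emph{colour} is an irreducible cuspidal character $\rho$ of some $G_d$. Put $d(\rho)=d$ and $Q_\rho=q^d$. A \emph{diagram} $\lambda$ is a family of Young diagrams $\lambda(\rho)$, one for each colour. If $x$ is the box in row $i$ and column $j$ of $\lambda(\rho)$, we put $d(x)=d(\rho)$ and $\ct(x)=j-i$, and let $\omega_x\in\irr(k^\times)$ be the central character of $\rho$. For a set $X$ of boxes put $d(X)=\sum_{x\in X}d(x)$. Finally let $[l]_t^!=\prod_{i=1}^l(1-t^i)/(1-t)$.

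We use the following standard facts. See \cite{Green}, \cite{Zel} and \cite[Chapter IV]{Mac}, and \cite{HL} for (c).

\begin{Theorem}\label{facts}
The irreducible characters $\chi_\lambda$ of $G_m$ are indexed by the diagrams with $d(\lambda)=m$. Their values lie in a cyclotomic field of conductor prime to $p$. The corresponding modules $V_\lambda$ have the following properties.
\begin{itemize}
\item[(a)] Under Harish-Chandra induction and restriction, $\bigoplus_m\mathbb{Z}\,\irr(G_m)$ is a tensor product of copies of the Hopf algebra of symmetric functions, one for each colour, and $\chi_\lambda=\bigotimes_\rho s_{\lambda(\rho)}$. Thus the Harish-Chandra restriction of $V_\lambda$ to $G_j\times G_{m-j}$ is $\bigoplus_{d(\mu)=j}V_\mu\boxtimes V_{\lambda/\mu}$, where $V_{\lambda/\mu}$ corresponds to $\bigotimes_\rho s_{\lambda(\rho)/\mu(\rho)}$.
\item[(b)] The space of Whittaker vectors of $V_\lambda$ is a line if each $\lambda(\rho)$ is a column $(1^{l_\rho})$, and is zero otherwise. In the first case $V_\lambda$ occurs once in the module $I$ that is Harish-Chandra induced from its cuspidal support, and $\dim I/\dim V_\lambda=\prod_\rho[l_\rho]^!_{1/Q_\rho}$.
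\item[(c)] Let $\tau$ be the cuspidal support of $V_\lambda$, ordered so that equal colours are adjacent. The endomorphism algebra of the module induced from $\tau$ is a tensor product of Hecke algebras of symmetric groups, with relations $(\mathsf T_i-Q_\rho)(\mathsf T_i+1)=0$. The multiplicity space of $\tau$ in the Harish-Chandra restriction of $V_\lambda$ is the tensor product of the Specht modules of the $\lambda(\rho)$. Under this correspondence Harish-Chandra restriction becomes restriction to parabolic subalgebras.
\end{itemize}
\end{Theorem}

The labelling is determined by (a) and (b). Hence Galois automorphisms, and multiplication by characters of the determinant, act on diagrams by permuting the colours. We write $e_\lambda\in\Omega G_m$ for the central idempotent of $\chi_\lambda$.

\subsection{An orthogonal decomposition into lines}

Fix $\lambda$ with $d(\lambda)=n$ and put $V=V_\lambda$.

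\begin{Definition}
A \emph{tableau} $T$ is a chain of diagrams $\emptyset=\lambda_0\subsetneq\dots\subsetneq\lambda_r=\lambda$ in which each \emph{level} $\lambda_i\setminus\lambda_{i-1}$ is a vertical strip, that is, contains at most one box from each row of each $\lambda(\rho)$. We write $T(x)=i$ if $x$ lies in the $i$-th level, and put
$$J(T)=\{1,\dots,n-1\}\setminus\{d(\lambda_1),\dots,d(\lambda_{r-1})\}.$$
A \emph{refinement} of $T$ is a tableau whose chain contains that of $T$. A tableau is \emph{standard} if each level is a single box. The tableau $T_0$ is the one for which $T_0(x)$ is the column number of $x$.
\end{Definition}

Let $J=J(T)$. The idempotents $e_{\lambda_i}$ commute with each other. They also commute with $e_J$ and with the average over $N_J$. Indeed, for $m\notin J$ each of the latter two is the product of an element of $\Omega G_m$ and an element centralized by $G_m$. Put
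$$V^T=e_{\lambda_1}\cdots e_{\lambda_r}V^{N_J},\qquad e_T=e_Je_{\lambda_1}\cdots e_{\lambda_r},\qquad V_T=e_TV.$$
By Theorem \ref{facts}(a), $V^T$ is the $M_J$-module $V_{\lambda_1/\lambda_0}\boxtimes\dots\boxtimes V_{\lambda_r/\lambda_{r-1}}$, and $V_T$ is its space of Whittaker vectors.

Consider tuples $\mathbf b=(b_1,\dots,b_{n-1})$ of row vectors $b_j\in k^j$, and put $J(\mathbf b)=\{j\mid b_j\ne0\}$. For $b_j\ne0$ choose $g(b_j)\in G_j$ with last row $b_j$, of determinant $1$ if $j\ge2$. Put $g(0)=1$ and $g_{\mathbf b}=g(b_1)\cdots g(b_{n-1})$. Then $\det g_{\mathbf b}$ is $b_1$ if $b_1\neq0$, and $1$ otherwise. Let $U_j\cong k^j$ be the subgroup of $U$ whose off-diagonal entries lie in column $j+1$. For $0\ne c\in k^j$ let $V(j,c)$ be the space of vectors that are fixed by $U_{j+1},\dots,U_{n-1}$ and on which $x\in U_j$ acts by $\psi(cx)$.

\begin{Lemma}\label{frame}
Each $V_T$ is a line, and
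$$V=\bigperp_{\mathbf b}\ \bigperp_{J(T)=J(\mathbf b)}g_{\mathbf b}^{-1}V_T .$$
The lines with $\mathbf b=0$ span $V^U$. Those for which the last non-zero entry of $\mathbf b$ is $b_j=c$ span $V(j,c)$.
\end{Lemma}

\begin{proof}
By Theorem \ref{facts}(b) and Pieri's rule, the space of Whittaker vectors of a skew module is a line for a vertical strip and is zero otherwise. So $e_JV$ is the orthogonal sum of the lines $V_T$ with $J(T)=J$.

A $G_jU_j$-module is the orthogonal sum of the eigenspaces of $U_j$, which are indexed by the $b_j\in k^j$. For $b_j\ne0$ the eigenspace is the image under $g(b_j)^{-1}$ of the eigenspace for $(0,\dots,0,1)$. The eigenspaces for $0$ and $(0,\dots,0,1)$ are modules for $G_{j-1}U_{j-1}$. Applying this for $j=n-1,\dots,1$ decomposes $V$ into the spaces $g_{\mathbf b}^{-1}e_{J(\mathbf b)}V$ and proves all assertions.
\end{proof}

\subsection{Comparison of the lines}

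\begin{Definition}\label{weight}
For distinct boxes $x,y$ of $\lambda$ let $r=\ct(y)-\ct(x)$ and
$$\kappa(x,y)=q^{-d(x)d(y)}\cdot
\begin{cases}
\dfrac{1-Q_\rho^{\,r-1}}{1-Q_\rho^{\,r}}&\text{if $x,y$ have the same colour $\rho$ and $r\ne0,1$,}\\[2mm]
1&\text{otherwise.}
\end{cases}$$
The \emph{weight} of a tableau $T$ is the positive rational number
$$\nu(T)=\prod_{T(x)<T(y)}\kappa(x,y).$$
\end{Definition}

For $J'\subseteq J$ let $w_{J,J'}\in M_J$ be the permutation matrix that reverses the order of the $J'$-blocks inside each $J$-block, keeping the order within each $J'$-block. Put $m_{J,J'}=e_Jw_{J,J'}e_{J'}$. For $J''\subseteq J'\subseteq J$ we have
\begin{equation}\label{assoc}
m_{J,J'}\,m_{J',J''}=m_{J,J''}.
\end{equation}
To see this, write $e_{J'}=e'e''$, where $e'$ is the idempotent of $\psi_{J'}$ on $U\cap M_{J'}$ and $e''$ is the average over $N_{J'}$. Conjugation by $w_{J,J'}$ maps $U\cap M_{J'}$ into $U$ and takes $\psi_{J'}$ to $\psi_J$, so $e_Jw_{J,J'}e'=e_Jw_{J,J'}$. The element $w_{J',J''}$ commutes with $e''$, and $e''e_{J''}=e_{J''}$. Now \eqref{assoc} follows from $w_{J,J'}w_{J',J''}=w_{J,J''}$.

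\begin{Proposition}\label{angles}
Let $T'$ be a refinement of $T$ and let $m=m_{J(T),J(T')}$. Then $mV_{T'}=V_T$ and
$$\langle mv,mv\rangle=\frac{\nu(T')}{\nu(T)}\,\langle v,v\rangle\qquad\text{for all }v\in V_{T'}.$$
\end{Proposition}

\begin{proof}
We may extend scalars to $\mathbb C$. Since $V_{T'}\subseteq V^T$, the operator $m$ maps $V_{T'}$ into $V_T$. It multiplies squared lengths by some number $\Delta(T,T')\geq0$. By \eqref{assoc}, $\Delta(T,T'')=\Delta(T,T')\Delta(T',T'')$ for successive refinements.

\emph{Step 1: a sum over standard refinements.}
Let $\mathcal S\neq\emptyset$ be the set of standard refinements of $T$ with a given sequence of colours. We claim that
\begin{equation}\label{sum}
\sum_{S\in\mathcal S}\Delta(T,S)=\sum_{S\in\mathcal S}\frac{\nu(S)}{\nu(T)}.
\end{equation}
Let $J=J(T)$ and $M=M_J$, and let $J'=J(S)$ for $S\in\mathcal S$. Put $N=N_{J'}\cap M$, $P=M_{J'}N$, $w=w_{J,J'}$ and $m=m_{J,J'}$. We let $N_J$ act trivially on $M$-modules. The sequence of colours is a cuspidal module $\tau$ of $M_{J'}$. The lines $V_S$ with $S\in\mathcal S$ span the space $Y$ of Whittaker vectors in the $\tau$-isotypic part of $(V^T)^N$.

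The module $V^T$ has exactly one irreducible constituent $\pi$ with a non-zero Whittaker vector, and $\pi$ occurs once in $I=\mathrm{Ind}_P^M\tau$. So $\ell=Y\cap\pi$ is a line, and $m$ annihilates its orthogonal complement in $Y$.

To compute $m$ on $\ell$, identify $\pi$ with its copy in $I$. Take a Whittaker vector $v$ of length $1$ in the summand $1\otimes\tau$ of $I$, and let $v'\in\ell$ be its projection to $\pi$. The stabilizer of $wP$ in $U\cap M$ is $w(U\cap M_{J'})w^{-1}$. It has index $|N|$ and acts on $wv$ by $\psi_J$. So $mv$ is the average of $|N|$ orthogonal unit vectors and has squared length $1/|N|$. Also $mv=mv'$, because all Whittaker vectors of $I$ lie in $\pi$.

The projection to $\pi$ followed by the projection to $1\otimes\tau$ is a scalar on $1\otimes\tau$, by Schur's lemma. Taking the trace of the projection to $\pi$ shows that this scalar is $\dim\pi/\dim I$. Hence $\langle v',v'\rangle=\dim\pi/\dim I$, and $m$ multiplies squared lengths on $\ell$ by
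\begin{equation}\label{D}
D=\frac{\dim I}{|N|\dim\pi}=\frac1{|N|}\prod_{i,\rho}[l_{i,\rho}]^!_{1/Q_\rho}.
\end{equation}
Here $l_{i,\rho}$ is the number of boxes of colour $\rho$ in the $i$-th level. Therefore $\Delta(T,S)$ is $D$ times the diagonal coefficient at $V_S$ of the orthogonal projection $Y\to\ell$. In particular the left side of \eqref{sum} is $D$.

On the right side, the factors $q^{-d(x)d(y)}$ contribute $1/|N|$ to every term. For each level and each colour we apply the identity \cite[III (1.4)]{Mac}
$$\sum_{\text{orderings}}\ \prod_{x\text{ before }y}\frac{z_x-tz_y}{z_x-z_y}=[l]^!_t$$
to the $l=l_{i,\rho}$ distinct numbers $z_x=Q_\rho^{\ct(x)}$, with $t=1/Q_\rho$. In a vertical strip, $\ct(y)=\ct(x)+1$ means that $y$ lies directly above $x$. So the non-zero terms belong exactly to the orderings that occur in standard refinements. Hence the right side of \eqref{sum} is also $D$.

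\emph{Step 2: two boxes.}
Suppose that one level of $T$ is $\{x,y\}$ and all others are single boxes. Let $S$ be a standard refinement, say with $x$ before $y$. We show that $\Delta(T,S)=\kappa(x,y)$. If $x$ and $y$ have different colours or lie in the same column, then \eqref{sum} has a single term and we are done.

Otherwise let $\rho$ be their colour, $Q=Q_\rho$ and $r=\ct(y)-\ct(x)$. Let $\mu$ consist of the boxes before $x$ and put $\mu'=\mu\cup\{x,y\}$. The line $V_S$ is a tensor product of three lines in $V_\mu\boxtimes V_{\mu'/\mu}\boxtimes V_{\lambda/\mu'}$, and $m$ acts only on the middle one. So $\Delta(T,S)$ does not depend on the order of the boxes before $x$ or after $y$. We may therefore assume that equal colours are adjacent in $S$.

By Theorem \ref{facts}(c), the lines of the standard tableaux with this sequence of colours are then those of the seminormal basis. The projection $Y\to\ell$ is $(Q-\mathsf T_i)/(Q+1)$, where $\mathsf T_i$ is the generator belonging to the positions of $x$ and $y$. The diagonal coefficient of $\mathsf T_i$ at $S$ is $(Q-1)/(1-Q^{-r})$, see \cite[Section 10.1]{GP}. With \eqref{D} we obtain
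$$\Delta(T,S)=q^{-d(\rho)^2}\,\frac{1+Q^{-1}}{Q+1}\left(Q-\frac{Q-1}{1-Q^{-r}}\right)=\kappa(x,y).$$

\emph{Step 3: the general case.}
Any two standard refinements of $T$ are connected, through standard refinements, by exchanges of two consecutive boxes. Let $S$ and $S'$ differ by such an exchange, and merge the two boxes into one level to get a refinement $T''$ of $T$. By Step 2,
$$\frac{\Delta(T,S)}{\nu(S)}=\frac{\Delta(T,T'')}{\nu(T'')}=\frac{\Delta(T,S')}{\nu(S')}.$$
So this quotient does not depend on $S$, and by \eqref{sum} it equals $1/\nu(T)$. Finally let $S$ be a standard refinement of the given $T'$. Then $\Delta(T,T')=\Delta(T,S)/\Delta(T',S)=\nu(T')/\nu(T)$.
\end{proof}

\section{The orthogonal character table of $\SL_n(q)$}\label{result}

Let $\SL_n(q)\le H\le G$, and let $\chi\in\irr(H)$ be a constituent of the restriction of $\chi_\lambda$. Let $L$ be an abelian number field containing $\MQ(\chi)$. We choose $\Omega\supseteq L$ and put $\Gal=\mathrm{Gal}(\Omega/L)$. Through the determinant we also regard the elements of $\irr(G/H)$ as characters of $k^\times$. The group
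$$\Gamma=\{(\beta,\sigma)\in\irr(G/H)\rtimes\Gal\mid\beta\cdot\sigma(\chi_\lambda)=\chi_\lambda\}$$
permutes the colours, and hence the boxes and the tableaux of $\lambda$. The irreducible characters of $G$ above $\chi$ are the $\beta\chi_\lambda$. So for each $\sigma\in\Gal$ we may choose $\beta_\sigma$ with $(\beta_\sigma,\sigma)\in\Gamma$. Let $A$ be the kernel of $\Gamma\to\Gal$.

Define $a_\sigma\in\MF_p^\times$ by $\sigma(\zeta_p)=\zeta_p^{a_\sigma}$. Let $C=\{a_\sigma\mid\sigma\in\Gal\}$ and $\Gamma'=\{(\beta,\sigma)\in\Gamma\mid a_\sigma=1\}$. For $a\in\MF_p^\times$ put
$$t(a)=\mathrm{diag}\bigl(a^{j-\lceil n/2\rceil}\bigr)_{1\le j\le n},\qquad t_\sigma=t(a_\sigma).$$
The determinant of $t(a)$ is $1$ for odd $n$ and $a^{n/2}$ for even $n$. We shall see in Section \ref{semilinear} that the characters in $A$ are trivial on all $t_\sigma$, so the following notion does not depend on the choice of the $\beta_\sigma$. A \emph{splitting} is a family $(s_\sigma)_{\sigma\in\Gal}$ in $\Omega^\times$ such that
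\begin{equation}\label{split}
s_\sigma\,\sigma(s_{\sigma'})=\beta_\sigma(t_{\sigma'})\,s_{\sigma\sigma'}\qquad\text{for all }\sigma,\sigma'\in\Gal .
\end{equation}

\begin{Definition}
To $J\subseteq\{1,\dots,n-1\}$ we attach a group $\Gamma_J$, a set $D_J\subseteq k^\times$ and a multiplicity $n_J$ by the following table, in which $q_J=\prod_{j\in J}(q^j-1)$.
\begin{center}
\def\arraystretch{1.3}
\begin{tabular}{|c||c|c|c|}
\hline
$J$&$\Gamma_J$&$D_J$&$n_J$\\
\hline\hline
$J=\emptyset$&$\Gamma$&$\{1\}$&$1$\\
\hline
$1\notin J\ne\emptyset$&$\Gamma'$&$\{1\}$&$q_J/|C|$\\
\hline
$J=\{1\}$&$\Gamma'$&representatives of $k^\times/C$&$1$\\
\hline
$\{1\}\subsetneq J$&$\Gamma'$&$k^\times$&$q_J/((q-1)|C|)$\\
\hline
\end{tabular}
\end{center}
For a tableau $T$ let $\Gamma_T$ and $A_T$ be its stabilizers in $\Gamma_{J(T)}$ and in $A$. Let $L_T$ be the fixed field of the image of $\Gamma_T$ in $\Gal$. If $J(T)=\emptyset$, then $T$ is a sequence of boxes $x_1,\dots,x_n$ and we put
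$$\eta_T=\prod_{j=1}^n\omega_{x_j}^{\lfloor n/2\rfloor+1-j}.$$
Otherwise we put $\eta_T=1$.
\end{Definition}

\begin{Theorem}\label{main}
The character $\chi$ is afforded by an $LH$-module $W$ if and only if there is a splitting $(s_\sigma)$. In this case put $u=|\Gal|^{-1}\sum_{\sigma\in\Gal}|s_\sigma|^{-2}$. Then $W$ has an $H$-invariant Hermitian form isometric to
$$\bigperp_{J}\ \bigperp_{T}\ \bigperp_{b}\ n_J\times\Tr_{L_T/L}\bigl\langle\,[A:A_T]\;\nu(T)\;u\;|\xi_{T,b}|^2\,\bigr\rangle .$$
Here $J$ runs through the subsets of $\{1,\dots,n-1\}$, the tableau $T$ through representatives of the $\Gamma_J$-orbits with $J(T)=J$, and $b$ through the elements of $D_J$ on which all characters in $A_T$ are trivial. The number $\xi_{T,b}$ is any non-zero solution in $\Omega$ of
\begin{equation}\label{xi}
\xi=s_\sigma\,\beta(b)\,\eta_T(a_\sigma)\,\sigma(\xi)\qquad\text{for all }(\beta,\sigma)\in\Gamma_T .
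\end{equation}
One may take for it any non-zero value of $\sum_{(\beta,\sigma)\in\Gamma_T}s_\sigma\beta(b)\eta_T(a_\sigma)\sigma(x)$ with $x\in\Omega$, and such values exist.
\end{Theorem}

By Section \ref{tables}, the case $L=\MQ(\chi)$ gives the orthogonal character table of $H$. The Schur indices of $\SL_n(q)$ were computed by Turull \cite{Turull01}; the new content of the theorem is the form. Splittings are found as follows.

\begin{Proposition}\label{splittings}
\begin{itemize}
\item[(a)] If $H=G$, or $q$ is even, or $n$ is odd, then $s_\sigma=1$ is a splitting.
\item[(b)] If $n$ is even, $q$ is a square and the central character $\omega$ of $\chi_\lambda$ satisfies $\omega(-1)=1$, then $s_\sigma=\omega(\sqrt{a_\sigma})^{-1}$ is a splitting.
\item[(c)] In general let $a$ generate $C$, and let $\sigma_0$ be the corresponding generator of $\mathrm{Gal}(L(\zeta_p)/L)$. There is $z\in\Omega^\times$ with $\sigma(z)=\beta_\sigma(t(a))z$ for all $\sigma\in\Gal$. A splitting exists if and only if $z^{-|C|}=N_{L(\zeta_p)/L}(y)$ for some $y$. It is then given by
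$$s_\sigma=z^i\,y\,\sigma_0(y)\cdots\sigma_0^{i-1}(y)\qquad\text{for }a_\sigma=a^i,\ i\ge0 .$$
\end{itemize}
In cases (a) and (b) we have $u=1$.
\end{Proposition}

For the general linear group the formula simplifies. Let $\MQ(T)$ be the field generated by the values of the characters $\chi_{\lambda_i}$ in the chain $T$.

\begin{Corollary}\label{GL}
Let $L=\MQ(\chi_\lambda)$. The $LG$-module affording $\chi_\lambda$ has an invariant Hermitian form isometric to
$$\bigperp_T\ \Tr_{\MQ(T)/L}\langle\nu(T)\rangle\otimes\varphi_T ,$$
where $T$ runs through representatives of the $\Gal$-orbits of tableaux and
$$\varphi_T=\begin{cases}
\frac{q_{J(T)}}{p-1}\times p\MA_{p-1}&\text{if }J(T)\ne\emptyset,\\
\langle1\rangle&\text{if $J(T)=\emptyset$ and $\eta_T$ is trivial on $\MF_p^\times$,}\\
\langle p\rangle&\text{otherwise.}
\end{cases}$$
\end{Corollary}

\begin{Example}
Take the unipotent character of degree $20$ of $\GL_4(2)$. Its diagram has the two rows $ab$ and $cd$. There are six tableaux, which we list by their levels.
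\begin{center}
\def\arraystretch{1.3}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$T$&$ac|bd$&$a|c|bd$&$ac|b|d$&$a|c|b|d$&$a|bc|d$&$a|b|c|d$\\
\hline
$8\nu(T)$&$1/6$&$1/8$&$1/8$&$3/32$&$9/16$&$21/64$\\
\hline
$q_{J(T)}$&$7$&$7$&$1$&$1$&$3$&$1$\\
\hline
\end{tabular}
\end{center}
So the form is similar to $(8\times\langle2,6\rangle)\perp\langle1,1,1,21\rangle\cong\MI_{19}\perp\langle21\rangle$.
\end{Example}

\section{The proof of Theorem \ref{main}}

\subsection{Semilinear operators}\label{semilinear}

Choose $0\ne v_0\in V_{T_0}$ and scale the form on $V$ so that $\langle v_0,v_0\rangle=\nu(T_0)$. For a tableau $T$ define a character of $k^\times$ by
$$\omega_T=\prod_{T(x)<T(y)}\omega_x^{d(y)}\omega_y^{-d(x)} .$$
Let $\gamma=(\beta,\sigma)\in\Gamma$. Twisting by $\beta$ multiplies $\omega_x$ by $\beta^{d(x)}$, so $\omega_{\gamma T}=\sigma(\omega_T)$. Since $\Gamma$ fixes $T_0$, the values of $\omega_{T_0}$ lie in $L$.

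The group $\Gamma$ acts on the ring $\Omega G$ by $\gamma(\sum c_gg)=\sum\sigma(c_g)\beta(g)^{-1}g$. We have $\gamma(e_\mu)=e_{\gamma\mu}$ and $\gamma(e_J)=t_\sigma e_Jt_\sigma^{-1}$. As $t_\sigma$ commutes with every $e_\mu$, it follows that $\gamma(e_T)=t_\sigma e_{\gamma T}t_\sigma^{-1}$. Define a $\sigma$-semilinear map of $V$ by
$$\Phi_\gamma(zv_0)=\omega_{T_0}(a_\sigma)\,\gamma(z)\,t_\sigma v_0\qquad(z\in\Omega G).$$
This is well defined, since $zv_0=0$ implies $ze_{T_0}=0$ and hence $\gamma(z)t_\sigma e_{T_0}=0$. For $\gamma'=(\beta',\sigma')$ we have
\begin{equation}\label{Phi}
\begin{gathered}
\Phi_\gamma(zv)=\gamma(z)\Phi_\gamma(v),\qquad
\Phi_\gamma\Phi_{\gamma'}=\beta(t_{\sigma'})^{-1}\Phi_{\gamma\gamma'},\\
\langle\Phi_\gamma v,\Phi_\gamma v'\rangle=\sigma\langle v,v'\rangle .
\end{gathered}
\end{equation}
The first two equations follow from the definition. For the third, note that $\sigma^{-1}\langle\Phi_\gamma v,\Phi_\gamma v'\rangle$ is a $G$-invariant Hermitian form which takes the value $\nu(T_0)$ at $(v_0,v_0)$.

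The maps $\Phi_\alpha$ with $\alpha\in A$ form a linear action of $A$ commuting with $H$. They satisfy $\Phi_\alpha(gv_0)=\alpha(g)^{-1}gv_0$ for $g\in G$, so all $|A|$ characters of $A$ occur in $V$. The restriction of $\chi_\lambda$ to $H$ has norm $|A|$. Hence the eigenspaces of $A$ are pairwise non-isomorphic irreducible $H$-modules, and $G$ permutes them transitively. Conjugating $\chi$ by an element of $G$ does not affect the theorem, so we may assume that the fixed space $V^A$ affords $\chi$.

The $H$-module $\Phi_\gamma(V^A)$ affords $\sigma(\chi)=\chi$ and therefore equals $V^A$. In particular $t_\sigma v_0\in V^A$. This means that $\alpha(t_\sigma)=1$ for all $\alpha\in A$, as stated in Section \ref{result}.

The restriction of $\Phi_\gamma$ to $V^A$ depends only on $\sigma$. By Schur's lemma every $\sigma$-semilinear bijection of $V^A$ commuting with $H$ has the form $s_\sigma\Phi_\gamma$. By \eqref{Phi}, such maps define an action of $\Gal$ exactly when \eqref{split} holds. Galois descent now proves the first assertion of the theorem.

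\subsection{Generators of the lines}

\begin{Lemma}\label{generators}
For each tableau $T$ there is $v_T\in V_T$ with $\langle v_T,v_T\rangle=\nu(T)$ such that
$$\Phi_\gamma v_T=\omega_T(a_\sigma)\,t_\sigma v_T$$
for all $\gamma=(\beta,\sigma)\in\Gamma$ that fix $T$.
\end{Lemma}

\begin{proof}
Let $\Sigma$ be the stabilizer of $T$ in $\Gamma$. We first join $T$ to $T_0$ by a path of $\Sigma$-fixed tableaux, in which each step merges two consecutive levels or splits one level into two.

Call a non-empty intersection of a level of $T$ with a level of $T_0$ a \emph{cell}. Every cell is $\Sigma$-stable. A level of a tableau can be split according to any partition of the column numbers, with the parts in either order. Indeed, the left neighbour of a box lies in an earlier level, and its upper neighbour lies in the same column. So we may split all levels of $T$ into cells.

Suppose that a cell $X$ directly precedes a cell $Y$ with smaller column number. No box of $Y$ lies in the same row as a box of $X$, since it would then have to come earlier. So $X\cup Y$ is a vertical strip, and we can merge the two levels and split them again in the opposite order. After sorting the cells by column number in this way, we merge those with equal column number and arrive at $T_0$.

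For a tableau $R$ on this path call $v\in V_R$ \emph{good} if $\langle v,v\rangle=\nu(R)$ and $\Psi_\gamma v=\omega_R(a_\sigma)v$ for all $\gamma\in\Sigma$, where $\Psi_\gamma=t_\sigma^{-1}\Phi_\gamma$. Note that $\Psi_\gamma$ preserves $V_R$. The vector $v_0$ is good, so it suffices to carry good vectors along one step in both directions.

Let $R$ arise from $R'$ by merging a level $X$ with the following level $Y$. Multiply $w_{J(R),J(R')}$ on the right by the diagonal matrix that is $(-1)^{d(Y)}$ on the block of $X$ and $1$ elsewhere. The resulting matrix $w$ has determinant $1$, so it is fixed by $\Gamma$. On $V_{R'}$ the operator $m=e_{J(R)}we_{J(R')}$ agrees up to sign with that of Proposition \ref{angles}.

The diagonal matrix $w^{-1}t_\sigma^{-1}wt_\sigma$ is $a_\sigma^{-d(Y)}$ on the block of $X$, is $a_\sigma^{d(X)}$ on the block of $Y$, and is $1$ elsewhere. It therefore acts on $V_{R'}$ by $(\omega_R/\omega_{R'})(a_\sigma)$. For $v\in V_{R'}$ we get
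$$\Psi_\gamma(mv)=e_{J(R)}\,t_\sigma^{-1}wt_\sigma\,\Psi_\gamma v=(\omega_R/\omega_{R'})(a_\sigma)\;m\Psi_\gamma v .$$
Together with Proposition \ref{angles}, this shows that $v\mapsto\frac{\nu(R)}{\nu(R')}mv$ is a bijection $V_{R'}\to V_R$ under which the good vectors correspond.
\end{proof}

\subsection{Descent of the form}

Let $(s_\sigma)$ be a splitting. Then $\gamma*v=s_\sigma\Phi_\gamma v$ is an action of $\Gamma$ on $V$, and its fixed space $W$ is an $LH$-module affording $\chi$. By \eqref{split} the numbers $|s_\sigma|^2$ form a $1$-cocycle, so the totally positive number $u$ satisfies $\sigma(u)=|s_\sigma|^2u$. Hence $h=u\langle\ ,\ \rangle$ satisfies
$$h(\gamma*v,\gamma*v')=\sigma(h(v,v')).$$
In particular $h$ restricts to an $H$-invariant Hermitian form on $W$ with values in $L$.

The element $\gamma$ preserves $V^U$ and maps $V(j,c)$ to $V(j,a_\sigma c)$. So the stabilizer of $V(j,c)$ is $\Gamma'$. For each $j$ choose representatives of the $C$-orbits on $k^j\setminus\{0\}$, taking $D_{\{1\}}$ for $j=1$. Call $\mathbf b$ \emph{reduced} if it is zero or if its last non-zero entry is one of these representatives. If $\mathbf b$ is reduced and $J(\mathbf b)=J$, then $\det g_{\mathbf b}\in D_J$, and each element of $D_J$ arises from exactly $n_J$ such tuples.

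An element $\gamma\in\Gamma_{J(\mathbf b)}$ maps $g_{\mathbf b}^{-1}V_T$ to $g_{\mathbf b}^{-1}V_{\gamma T}$. For $\mathbf b\ne0$ this holds because $t_\sigma=1$, and for $\mathbf b=0$ because the diagonal matrices preserve each line $V_T$ in $V^U$. By Lemma \ref{frame}, the $\Gamma$-translates of the lines $g_{\mathbf b}^{-1}V_T$ with $\mathbf b$ reduced therefore form an orthogonal decomposition of $V$. Its $\Gamma$-orbits correspond to the pairs consisting of a reduced $\mathbf b$ and a $\Gamma_{J(\mathbf b)}$-orbit of tableaux $T$ with $J(T)=J(\mathbf b)$. The stabilizer of the line $g_{\mathbf b}^{-1}V_T$ is $\Gamma_T$.

Fix such a line and put $b=\det g_{\mathbf b}$ and $v=g_{\mathbf b}^{-1}v_T$. For $\gamma\in\Gamma_T$ and $\xi\in\Omega$, Lemma \ref{generators} gives
$$\gamma*(\xi v)=s_\sigma\,\beta(b)\,\eta_T(a_\sigma)\,\sigma(\xi)\,v .$$
If $J(T)\ne\emptyset$ this is clear, as $a_\sigma=1$. If $J(T)=\emptyset$, then $\omega_T=\prod_j\omega_{x_j}^{n+1-2j}$ and $t(a)$ acts on $V_T$ by $\prod_j\omega_{x_j}(a)^{j-\lceil n/2\rceil}$. The product of these two characters is $\eta_T$.

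So the $\Gamma_T$-fixed vectors of the line are the $\xi v$ with $\xi$ satisfying \eqref{xi}. An element $\alpha\in A_T$ acts on the line by $\alpha(b)$. If some $\alpha(b)\ne1$, the orbit contributes nothing to $W$. Otherwise the action factors through $\mathrm{Gal}(\Omega/L_T)$. By Hilbert's Theorem 90 the fixed vectors then form a line $L_T\,\xi_{T,b}v$, and they are obtained by summing over $\Gamma_T$.

In the second case the part of $W$ in the span of the orbit consists of the vectors
$$\tilde x=\sum_{\gamma\in\Gamma/\Gamma_T}\gamma*(x\,\xi_{T,b}v),\qquad x\in L_T .$$
The summands are orthogonal, and each $L$-embedding of $L_T$ is induced by $[A:A_T]$ cosets. Hence
$$h(\tilde x,\tilde y)=[A:A_T]\;\Tr_{L_T/L}\bigl(\nu(T)\,u\,|\xi_{T,b}|^2\,x\bar y\bigr).$$
Summing over the orbits proves Theorem \ref{main}. \qed

\subsection{The splittings}

\begin{proof}[Proof of Proposition \ref{splittings}]
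In (a) we have $\beta_\sigma=1$ or $\det t_{\sigma'}=1$. For (b), comparing central characters gives $\beta_\sigma^n=\omega/\sigma(\omega)$. So $\beta_\sigma(t_{\sigma'})=(\omega/\sigma(\omega))(\sqrt{a_{\sigma'}})$, which is \eqref{split}.

In (c) the map $\sigma\mapsto\beta_\sigma(t(a))$ is a $1$-cocycle with values in the $|C|$-th roots of unity. So $z$ exists by Hilbert's Theorem 90, and $z^{|C|}\in L$. Substitute $s_\sigma=z^is'_\sigma$, where $a_\sigma=a^i$ and $0\le i<|C|$. Then \eqref{split} says that $(s'_\sigma)$ splits the inflation of the standard cocycle of the cyclic algebra $(L(\zeta_p)/L,\sigma_0,z^{-|C|})$. This is possible if and only if $z^{-|C|}$ is the norm of some $y$, and then one may take $s'_\sigma=y\,\sigma_0(y)\cdots\sigma_0^{i-1}(y)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{GL}]
We have $\Gamma=\Gal$, $A=1$ and $s_\sigma=u=1$. All the fields $\MQ(T)$ lie in a cyclotomic field of conductor prime to $p$. So $C=\MF_p^\times$, and $\Gamma'$ and $\Gamma$ have the same orbits on tableaux.

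If $J(T)\neq\emptyset$, then $L_T=\MQ(T)\otimes_\MQ\MQ(\zeta_p)$ and we may take $\xi_{T,b}=1$. Also $n_J|D_J|=q_J/(p-1)$, so Example \ref{An} gives the stated summand. If $J(T)=\emptyset$, then $L_T=\MQ(T)$ and the Gauss sum $\xi=\sum_{a\in\MF_p^\times}\eta_T(a)\zeta_p^a$ solves \eqref{xi}. We have $|\xi|^2=1$ if $\eta_T$ is trivial on $\MF_p^\times$, and $|\xi|^2=p$ otherwise.
\end{proof}

\section{The remaining entries for $\SL_2(q)$}\label{sl2}

Let $H=\SL_2(q)$, let $B$ be its upper triangular subgroup and let $g_0$ generate $k^\times$. We name the characters as in \cite{BN}. Thus the $\theta_j$ are the cuspidal characters of degree $q-1$. The character $\chi_i$ of degree $q+1$ is induced from the character $\phi$ of $B/U\cong k^\times$ with $\phi(g_0)=\zeta:=\zeta_{q-1}^i$. Let $e>2$ be the order of $\zeta$ and put
$$\vartheta=\zeta+\zeta^{-1},\qquad\delta=\vartheta^2-4,\qquad E=\MQ(\zeta).$$
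The character field of $\chi_i$ is $K=\MQ(\vartheta)$, and $\Tr_{E/K}\langle1\rangle\cong\langle2,-2\delta\rangle$.

\begin{Theorem}\label{even}
Let $q=2^f\ge4$. The invariant form of $\chi_i$ is similar to $\MI_{q-1}\perp\langle2q,-2q\delta\rangle$, and
$$\cl(\chi_i)=\begin{cases}(2q,\delta)&\text{if }q\ge8,\\(-1,-3)&\text{if }q=4.\end{cases}$$
Let $f\geq4$ be even. If $-1$ is a power of $2$ modulo $e$, then all dyadic primes of $K$ ramify in $\cl(\chi_i)$. Otherwise none of them does.
\end{Theorem}

\begin{proof}
Extend $\chi_i$ to $G=H\times k^\times$ with trivial central character. This keeps the character field. The diagram has two boxes, whose colours $\alpha$ and $\alpha^{-1}$ have order $e$. In Corollary \ref{GL} the tableau $T_0$ contributes $\MI_{q-1}$. The two standard tableaux are Galois conjugate, with field $E$ and weight $1/q$. This gives the form.

Since $\dd(\MI_{q-1})=-1$, the rules \eqref{rules} yield $\cl(\chi_i)=\cl(\MI_{q-1})(2q,\delta)$. For $q=4$ this is $(-1,-1)(2,-3)=(-1,-3)$.

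For even $f\ge4$ the invariant is $(2,\delta)$. The prime $2$ is unramified in $E=K(\sqrt\delta)$. So $2$ fails to be a local norm from $E$ at a dyadic prime of $K$ exactly when this prime is inert in $E$. That happens if and only if complex conjugation lies in the decomposition group $\langle2\rangle\le(\mathbb Z/e\mathbb Z)^\times$.
\end{proof}

The theorem contains \cite[Theorems 6.3 and 6.4]{BN} and answers \cite[Remark 6.5]{BN}. For instance, if $q=2^{10}$ and $e=33$, then the two dyadic primes of $K$ are the only ramified places.

For odd $q$ the characters $\theta_j$ and $\chi_i$ with even index are orthogonal, and their similarity classes are as follows.

\begin{Theorem}\label{odd}
Let $q=p^f$ be odd and let $i$ and $j$ be even. The invariant form of $\theta_j$ is similar to $\MA_{q-1}\otimes\MQ(\theta_j)$. For $\chi_i$ we have $Z=K(\sqrt{\varepsilon q\delta})$ with $\varepsilon=(-1)^{(q-1)/2}$, and $\cl_Z(\chi_i)$ is given by the following table.
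\begin{center}
\def\arraystretch{1.3}
\begin{tabular}{|l|l|}
\hline
$q$&$\cl_Z(\chi_i)$\\
\hline\hline
$p\equiv1$ and $f\equiv2\pmod4$&$(2+\vartheta,\,p)$\\
\hline
$q\equiv3\pmod8$&ramified exactly at all infinite places\\
\hline
all other $q$&$1$\\
\hline
\end{tabular}
\end{center}
\end{Theorem}

\begin{proof}
If $q\equiv1\pmod4$, then $\theta_j$ extends to a cuspidal character of $G$ with the same character field \cite[Section 5.4]{BN}. There is only one tableau, and the claim follows from Corollary \ref{GL} and Example \ref{An}. If $q\equiv3\pmod4$, then the restriction of $\theta_j$ to $B$ is the sum of two distinct complex conjugate irreducible characters. So even the $B$-invariant symmetric form is unique up to scalars. This restriction is afforded by the functions on $k$ with sum zero, under the maps $x\mapsto a^2x+b$, and these functions carry the form $\MA_{q-1}$.

The discriminant of $\chi_i$ is $\varepsilon q\delta$ by \cite[Theorem 4.2]{BN}. Suppose first that $q$ is a square, so that $Z=E$. We apply Theorem \ref{main} with $L=K$ to the diagram with colours $\alpha$ and $\alpha^{-1}$, where $\alpha^2=\phi$. Here $A=1$, $C=\MF_p^\times$ and $\beta_\sigma^2=1$. All elements of $\MF_p^\times$ are squares in $k$, so $s_\sigma=1$ is a splitting.

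For $T_0$ we take $\xi_{T_0,b}=1$ if $b$ is a square, and $\xi_{T_0,b}=\alpha(g_0)+\alpha(g_0)^{-1}$ otherwise. In the second case $|\xi_{T_0,b}|^2=2+\vartheta$. So $T_0$ contributes
$$\langle1,2+\vartheta\rangle\otimes\varphi,\qquad\text{where }\varphi=r\times p\MA_{p-1},\quad r=\frac{q-1}{2(p-1)}.$$
The standard tableaux contribute a binary form of discriminant $\delta$, which is hyperbolic over $Z$. By \eqref{rules}, $\cl_Z(\chi_i)=(-(2+\vartheta),\dd(\varphi))$. This is trivial if $r$ is even. The number $r$ is odd exactly when $p\equiv1$ and $f\equiv2\pmod4$. In that case $\dd(\varphi)=p$ and $(-1,p)=1$, which gives the first row.

Now suppose that $q$ is not a square. The field $Z$ is totally complex if $q\equiv1\pmod4$ and totally real otherwise. At the real places the invariant is that of $\MI_{q+1}$. So it remains to show that no finite place ramifies.

Let $\wp$ be a finite place of $K$. A quadratic extension of $K_\wp$ splits all quaternion algebras, so we may assume that $\varepsilon q\delta$ is a square in $K_\wp$. Then $\wp\nmid p$, because $p$ is unramified in $E$. Hence $E_\wp:=K_\wp(\zeta)=K_\wp(\sqrt{\varepsilon q})$ is unramified over $K_\wp$. Let $R$ be its valuation ring, and embed the $R$-lattice $\mathcal L=\mathrm{Ind}_B^H\phi$ in $W\otimes E_\wp$.

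The standard intertwining operators between $\mathrm{Ind}_B^H\phi$ and $\mathrm{Ind}_B^H\phi^{-1}$ compose to $\pm q\in R^\times$. So $\mathcal L$ is isomorphic to its dual and to its Galois conjugate over $K_\wp$. By Schur's lemma both are scalar multiples of $\mathcal L$. As conjugation has order at most two, $\mathcal L$ is Galois stable. As $E_\wp/K_\wp$ is unramified, we can scale the form by an element of $K_\wp^\times$ to make $\mathcal L$ unimodular.

The lattice $\mathcal L$ is spanned by the translates of a $\phi$-eigenvector of $B$. These are isotropic because $\phi^2\ne1$, so $\mathcal L$ is even. By unramified descent $W\otimes K_\wp$ contains an even unimodular lattice. By \cite[Satz 15.8]{Kneser} such a lattice is an orthogonal sum of hyperbolic planes and one binary lattice. Since the discriminant is a square, $W\otimes K_\wp$ is hyperbolic.
\end{proof}

The entry in the first row can be non-trivial. For $q=25$ and $e=4$ it is the algebra $(2,5)$ over $\MQ(\sqrt{-1})$, which ramifies at both primes above $5$.

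\begin{Remark}
Let $q\equiv3\pmod4$. The characters $\xi_1,\xi_2$ of degree $(q+1)/2$ belong to the diagram whose colours are the trivial and the quadratic character of $k^\times$. Here $L=\MQ(\sqrt{-p})$, $|A|=2$ and $s_\sigma=1$, and Theorem \ref{main} gives the form
$$\Bigl(\tfrac{q-1}{p-1}\times\Tr_{\MQ(\zeta_p)/L}\langle1\rangle\Bigr)\perp\langle2/q\rangle .$$
Its trace to $\MQ$ is $q\MA_{q-1}\perp\langle q,1\rangle\cong q\MI_{q+1}$. So the Clifford invariant is $(-1,-1)$ for $q\equiv3\pmod8$ and trivial for $q\equiv7\pmod8$. These two entries are interchanged in Theorem 4.2 of the arXiv version of \cite{BN}.
\end{Remark}

\end{document}
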